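\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp bounds for the parity densities of eta powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charlton, Mauth and Medvedovsky attached to $\eta^r$ the density $D(r)$ of primes $\ell$ for which the first formal coefficient of $U_\ell(\eta^r)$ is odd. They proved that $D(r)<1$, and conjectured that the maximum of $D$ is $5/8$, attained only at $r=21,23,39,57,63,105$. We prove this conjecture and find the optimal bounds for $D(2n)$ and $D(4n)$. We also show that $D(r)\to1/2$ for odd $r$ outside four families of theta series, and we complete the evaluation of $D$ along those families. The proof combines a description of the image of Galois in levels $1$ and $9$ with a classification of the exceptional eta powers.
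\end{abstract}

\maketitle

\section{Introduction}

The partition function is expected to be odd half of the time, but neither parity is known to occur with positive density; see \cite{W} for recent lower bounds. Its generating series is essentially $\eta^{-1}$, where $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$. Charlton, Mauth and Medvedovsky \cite{CMM} studied a related question for positive powers of $\eta$, where Galois representations are available.

For $r\geq1$ put $m_r=24/\gcd(24,r)$ and $b_r=r/\gcd(24,r)$. The series $\eta^r(m_r\tau)$ is supported on the exponents $b_r,\,b_r+m_r,\,b_r+2m_r,\dots$. Given a prime $\ell\ge5$, take the first of these exponents that is divisible by $\ell$. Then $D(r)$ is the density of the primes $\ell$ for which the coefficient at that exponent is odd.

It is shown in \cite{CMM} that $D(r)$ exists, that $D(n)<1$ and $D(2n)<\frac12$ for all $n$, and that $D(4n)<\frac14$ for $n\neq9,15,18,30$. Numerical data for $r<10^5$ led the authors to conjecture part (i) of our first result. We know of no earlier improvement of their bounds.

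\begin{thma}\label{A}
Let $n\ge1$.
\begin{enumerate}
\item $D(n)\le\frac58$, with equality exactly for $n=21,23,39,57,63,105$.
\item $D(2n)\le\frac38$, with equality exactly for $n=21,27$.
\item $D(4n)\le\frac3{16}$ unless $n=9,15,18,30$. Equality holds for $n=11$.
\end{enumerate}
\end{thma}

Modulo $2$, the eta powers with exponent in
\[
\TT=\{\alpha+\alpha'2^e:\ \alpha,\alpha'\in\{1,3\},\ e\ge3\}
\]
are binary theta series. Away from these, $D$ converges rapidly.

\begin{thma}\label{B}
For odd $r\notin\TT$ we have, up to errors $O(2^{-\sqrt r/34})$,
\[
D(r)=\tfrac12,\qquad D(2r)=\tfrac14,\qquad D(4r)=\tfrac18,\qquad
D(8r)=\begin{cases}1/8&\text{if }3\mid r,\\ 1/16&\text{if }3\nmid r.\end{cases}
\]
For $r>777$ the error is zero in $D(2r)$ if $r\equiv13,15,\dots,23\pmod{24}$, in $D(4r)$ if $r\not\equiv1,3,5\pmod{24}$, and in $D(8r)$ if $r\not\equiv1,3\pmod{24}$.
\end{thma}

This covers the higher powers of $2$ as well: $D(16r)$ equals $D(8r)$ if $3\nmid r$ and $0$ otherwise, and $D(32n)=0$ \cite{CMM}. The multiples of $3$ in $\TT$ are treated in \cite[Theorem D]{CMM}. For the other members we prove the following.

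\begin{thma}\label{C}
Let $r=\alpha+\alpha'2^e\in\TT$ with $3\nmid r$ and $e\ge5$, and put $\delta=2^{-\lfloor(e+5)/2\rfloor}$. Then $D(r)=7\delta$ and $D(8r)=\delta$, while
\[
\bigl(D(2r),D(4r)\bigr)=\begin{cases}(7\delta,3\delta)&\text{if $e$ is odd},\\ (3\delta,3\delta)&\text{if $e$ is even and }\alpha\alpha'=1,\\ (3\delta,\delta)&\text{if $e$ is even and }\alpha\alpha'=3.\end{cases}
\]
\end{thma}

For odd $r$, the reduction $f_r$ of $\eta^r(m_r\tau)$ is a mod-$2$ modular form of level $1$ if $3\mid r$, and of level $9$ otherwise. In Section~\ref{s:hecke} we define a Hecke operator $\Pi$ in each level. In level $9$ it is $(T_5T_7T_{13})^2$ up to a unit. Theorems \ref{A} and \ref{B} rest on the following classification.

\begin{thma}\label{D}
For odd $r$ we have $\Pi f_r=0$ if and only if $r\in\TT$, or $r\le143$, or $193\le r\le215$, or
\[
r\in\{253,255,261,263,389,397,399,401,415,429,431,775,777\}.
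\]
\end{thma}

It is expected in \cite[\S7.3]{CMM} that the generic value is attained exactly for most $r$. For $D(r)$ with $r$ odd we prove this only up to the error in Theorem~\ref{B}.

We now describe what we take from earlier work. The Hecke algebras that occur were determined by Nicolas and Serre \cite{NS1,NS2} in level $1$ and by Monsky \cite{Mo} in level $9$. We use the Nicolas--Serre code, Frobenius powers of Hecke recurrences as in Gerbelli-Gauthier \cite{GG} and Monsky \cite{Mo2}, and a dimension count in the spirit of Medvedovsky's nilpotence method \cite{Me}. The strategy of deducing equidistribution from a large Galois image is Bella\"iche's, who developed it for odd primes \cite{Bim}. Proposition~\ref{bias} is a version, sufficient for our purposes, of his expectation for $p=2$ recorded in \cite[\S4.1]{CMM}. The closest precursor of Theorem~\ref{D} is his unpublished list of the dihedral powers of $\Delta$, reported in \cite[\S7.4]{CMM}. Our proof of Theorem~\ref{D} reduces it to an exact finite calculation, recorded in two short tables.

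The paper is organized as follows. Section~\ref{s:ref} rewrites $D$ as a sum of biases. Section~\ref{s:hecke} describes the Hecke action, and Section~\ref{s:dens} evaluates the biases. Theorem~\ref{D} is proved in Section~\ref{s:class}, and the other theorems in Section~\ref{s:proofs}.

\section{Reformulating the problem}\label{s:ref}

\subsection{Types and biases}
From now on $r$ is odd and series have coefficients in $\F_2$. Put
\[
\Delta=\sum_{n>0\text{ odd}}q^{n^2},\qquad C=\sum_{n>0,\ (n,6)=1}q^{n^2},\qquad\text{so that } C^3=\Delta(q^3).
\]
Then $f_r=\Delta^{r/3}$ in level $1$ and $f_r=C^r$ in level $9$ \cite[\S2.2]{CMM}. For odd $0<\rho<24$ let $M_\rho$ be the span of the forms $e_k=f_{\rho+24k}$, $k\ge0$. Thus $e_k=z^ke_0$ with $z=\Delta^8$ or $C^{24}$. The \emph{degree} of $g\in M_\rho$ is the largest $k$ such that $e_k$ occurs in $g$. In each level the sum of the $M_\rho$ is Hecke-stable, and the $T_\ell$ do not raise the degree in $\Delta$ or $C$ (\cite{NS1}, \cite[Theorem 2.17]{Mo}).

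Put $(\ell_1,\ell_2)=(3,5)$ in level $1$ and $(\ell_1,\ell_2,\ell_3)=(7,13,5)$ in level $9$. These are bases of $(\Z/8)^\times$ and $(\Z/24)^\times$. We say that the class of $\prod_{i\in I}\ell_i$, or a form supported on that class, has \emph{type} $I$. The types of the $M_\rho$ are
\[
\begin{array}{c|cccc|cccccccc}
\rho&3&9&15&21&1&7&13&5&19&11&17&23\\\hline
I&\emptyset&1&2&12&\emptyset&1&2&3&12&13&23&123
\end{array}
\]
Complements $I^c$ are always taken in $\{1,2,3\}$.

The \emph{bias} $\beta(g)$ of a form of type $L$ is the mean of $(-1)^{a_\ell(g)}$ over the primes $\ell$ of type $L$. Suppose that $f_r$ has type $I$. For each type $L$, let $u$ be the least positive integer whose type is the symmetric difference of $I$ and $L$; it is $1$ or a prime. Put $\beta_L=\beta(T_uf_r)$. In this notation \cite[Corollary 7.2]{CMM} says that
\begin{equation}\label{Dsum}
D(2^vr)=\sum_L\frac{1-\beta_L}{8}\ \text{ in level }1,\qquad D(2^vr)=\sum_L\frac{1-\beta_L}{16}\ \text{ in level }9.
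\end{equation}
Here $L$ runs over all types if $v=0$, over those with $L\cap\{2\}=I\cap\{2\}$ if $v=1$, over those with $L\setminus\{3\}=I\setminus\{3\}$ if $v=2$, and over $L=I$ alone if $v=3$.

\subsection{Modular equations}
Put
\[
G_3=1+t^4,\quad G_5=1+t^6,\quad G_7=1+t^4+t^8,\quad G_{13}=(1+t^2)(1+t^{12}).
\]
Let $X=\Delta$ if $\ell=3$ and $X=C$ if $\ell=5,7,13$. The series $X(q^\ell)$ and the $\ell$ conjugates of $X(q^{1/\ell})$ are the roots $Y$ of $Y^{\ell+1}G_\ell(X/Y)=XY$. For $\ell=3$ see \cite{NS1}. The other three equations are the reductions of Schl\"afli's modular equations \cite{We}, written for $\eta(2\tau)/\eta(\tau)\equiv\eta(\tau)$. Since $T_\ell(X^s)$ is the sum of the $s$th powers of the roots, expanding the logarithmic derivative gives
\begin{equation}\label{explicit}
T_\ell(X^s)=\sum_{n\ge1}\bigl([t^{s-\ell n}]\,G_\ell(t)^{-n}\bigr)X^{s-(\ell-1)n}.
\end{equation}
Through $C^3=\Delta(q^3)$ this also gives $T_5$ in level $1$. If instead $X$ is $\Delta^{2^i}$ in level $1$ or $C^{3\cdot2^i}$ in level $9$, the corresponding $Y$ satisfy
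\begin{equation}\label{modeq}
(X+Y)^4=XY\ \ (\ell=3),\qquad (X+Y)^6=XY\ \ (\ell=5),\qquad (X+Y)^8=XY+X^2Y^2\ \ (\ell=7).
\end{equation}

\begin{lemma}\label{theta}
The forms $f_r$ with $r\in\TT$ are the following, where $j\ge0$.
\begin{enumerate}
\item $e_{4^j}$ for $\rho=1,3$, and $e_{(4^j-1)/3}$ for $\rho=9,11$. These are killed by $T_{\ell_2}$.
\item $e_{2\cdot4^j}$ for $\rho=1,3$, and $e_{2(4^j-1)/3}$ for $\rho=17,19$. These are killed by $T_5,T_3,T_7,T_5$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C^r=\sum q^{\alpha a^2+\alpha'2^eb^2}$, summed over odd $a,b>0$ with $3\nmid a$ if $\alpha=1$ and $3\nmid b$ if $\alpha'=1$. The quadratic form, divided by $3$ if $\alpha=\alpha'=3$, is anisotropic modulo the stated prime $\ell$. Hence $a_{\ell n}(f_r)=a_{n/\ell}(f_r)$ for all $n$.
\end{proof}

\section{The Hecke action in levels 1 and 9}\label{s:hecke}

\subsection{The pseudorepresentation}
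Let $A$ be the completed Hecke algebra of $\bigoplus M_\rho$ in one of the two levels. Let $G$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $2\infty$, respectively $6\infty$. Its Frattini quotient is $(\Z/8)^\times$, respectively $(\Z/24)^\times$. By \cite{Brep} and \cite[\S6.1]{CMM} there is a continuous central function $t:G\to A$ which vanishes at $1$ and at complex conjugations, and satisfies
\[
t(\mathrm{Frob}_\ell)=T_\ell,\qquad t(\gamma\gamma')+t(\gamma^{-1}\gamma')=t(\gamma)t(\gamma').
\]

We compare $t$ with the trace on a matrix group. In $\F_2[[y_1,y_2]]$ put $y_3=y_1+y_2$ and $P_i=y_i^2$. Let $B=\F_2[[P_1,P_2]]$, with maximal ideal $\m$. Write $P^I=\prod_{i\in I}P_i$, and similarly for other letters, and put $\Pi=P_1P_2P_3$. Let
\[
c=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \sigma_i=\begin{pmatrix}1&y_i\\0&1\end{pmatrix},\qquad g_i=c\sigma_i,
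\]
so that $\sigma_3=\sigma_1\sigma_2$ and $\tr g_i=y_i$. Let $\Gamma$ be the free pro-$2$ group on $g_1,g_2$ in level $1$, and on $c,\sigma_1,\sigma_2$ in level $9$. We use the same letter for an element of $\Gamma$ and its matrix. The $g_i$ form a basis of the Frattini quotient of $\Gamma$, and this defines the type of an element.

\begin{prop}\label{univ}
If $\gamma\in\Gamma$ has type $I$, then $\tr\gamma=y^I\tau(\gamma)$ with $\tau(\gamma)\in B$. There is a type-preserving surjection $\Gamma\to G$ such that, with $x_i=t(g_i)$, the rule $P_i\mapsto x_i^2$ makes $A$ a $B$-algebra and $t(\gamma)=x^I\tau(\gamma)$.
\end{prop}

\begin{proof}
The Fricke identities express the trace of a word as a universal polynomial in the traces of the ordered products of distinct generators. They follow from the displayed identity for $t$, and they are homogeneous for the grading by types. In level $1$, send $g_1$ to $\mathrm{Frob}_3$ and $g_1^{-1}g_2$ to a complex conjugation. Both $t$ and $\tr$ vanish on $g_1^{-1}g_2$, and the claims follow.

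In level $9$, the form $C^r$ is the reduction of $F(3\tau)$, where $F=\eta^{8r}$ transforms under $\mathrm{SL}_2(\Z)$ by one of the two cubic characters of $\mathrm{SL}_2(\F_3)$. In a given weight, the forms $F(3\tau)$ obtained from all such cusp forms $F$ span a Hecke-stable space of level $\Gamma_0(9)$. Either character induces to the two-dimensional cuspidal representation of $\mathrm{PGL}_2(\F_3)$. So every eigenform in this space is supercuspidal of depth zero at $3$. By local-global compatibility \cite{Ca}, its $2$-adic representation is irreducible and tamely ramified at $3$, with unramified determinant. It is therefore induced from the unramified quadratic extension of $\Q_3$, and a generator of tame inertia has eigenvalues $\pm\sqrt{-1}$. Thus $t$ vanishes on such a generator and on every lift of Frobenius.

Send $c$ to a complex conjugation, $\sigma_1$ to that generator, and $\sigma_2$ to a lift of Frobenius with class $11$. The classes of $c$ and $\sigma_1$ are $23$ and $17$, so types are preserved and the map is onto. Now $t$ vanishes on $c,\sigma_1,\sigma_2,\sigma_3$, so the squares of these elements lie in the kernel of $t$. Modulo them, $g_3^2$ is the commutator of $g_1$ and $\sigma_3$. The formula for the trace of a commutator gives $x_3^2=x_1^2+x_2^2$. The Fricke identities now give the claims.
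\end{proof}

Let $S_n$ be defined by $S_n(x+x^{-1})=x^n+x^{-n}$, and extended to $n\in\Z_2$ by continuity. Modulo $y_i$ we have $\sigma_i\equiv1$, the two $g_j$ with $j\ne i$ coincide, and the matrix group becomes dihedral. An element $\gamma$ of type $L\not\ni i$ is congruent to $g_j^{n_i(\gamma)}$, where $n_i$ is a $\Z_2$-valued homomorphism and $n_i(\gamma)\equiv|L|\pmod 2$. Hence
\begin{equation}\label{dih}
\tau(\gamma)=S_{n_i(\gamma)}(y)/y^{|L|}\quad\text{in }B/P_i=\F_2[[\xi]],\qquad\text{where } y=y_j,\ \xi=y^2.
\end{equation}
In particular $\tau(\gamma)$ is a unit when $|L|=1$. So $T_{\ell_i}^2$ is $P_i$ times a unit, and $\m$ is generated by $T_3^2,T_5^2$ in level $1$ and by $T_7^2,T_5^2$ in level $9$.

\subsection{Heights}
For $k=\sum k_i2^i$ in binary, write $k=[a,b]$ with $a=\sum k_{2i}2^i$ and $b=\sum k_{2i+1}2^i$. Put $h(k)=a+b$ and $h'(k)=a+2b$. Note that $k\le2h(k)^2$. For $g\in M_\rho$, the \emph{height} $h(g)$ is the maximum of $h(k)$ over the $e_k$ occurring in $g$, with $h(0\in M_\rho)=-\infty$; define $h'(g)$ likewise. The \emph{leading term} of $g$ is the $e_{[a,b]}$ occurring in $g$ for which $(a+b,b)$ is lexicographically largest.

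\begin{lemma}\label{height}
Every element of $\m$ lowers both $h$ and $h'$ by at least $1$.
\end{lemma}

\begin{proof}
Let $W$ be $h$ or $h'$. For $N$ a power of $2$ we have $W(N)\le W(2N)\le2W(N)=W(4N)$. In particular $W$ is subadditive. Give $f_r$ the weight $W(\kappa)$, where $\kappa=\lfloor r/6\rfloor$. We claim that $T_3$ (in level $1$) and $T_7$ (in level $9$) lower the weight by at least $1$, and that $T_5$ lowers it by at least $2,1,0$ for $r\equiv1,3,5\pmod6$ respectively. The squares of these operators then lower it by at least $2$. This proves the lemma, since $W(\kappa)=W(\kappa\bmod4)+2W(k)$ when $f_r=e_k$.

For $\ell=3,7,5$ and $\kappa<4,8,16$ respectively, the claim is read off from \eqref{explicit}. For larger $\kappa$ take $X=\Delta^2$ or $C^6$. From \eqref{modeq} we obtain, respectively,
\[
Y^4=X^4+XY,\qquad Y^8=X^8+XY+X^2Y^2,\qquad Y^{16}=X^{16}+X^8+X^4Y^4+X^3Y.
\]
Write such a relation as $Y^d=\sum X^iY^j$. For $N$ a power of $2$ it gives
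\[
T_\ell(X^{dN}f)=\sum X^{iN}T_\ell(X^{jN}f).
\]
Every term has $j<d$ and $W(iN)+W(jN)\le W(dN)$. Taking $dN$ to be the top binary digit of $\kappa$, the claim follows by induction.
\end{proof}

\subsection{Degrees}
In the next lemma $O(x)$ denotes a term of degree at most $x$.

\begin{lemma}\label{rules}
Let $T\in B$, let $k,m\ge0$, and let $N$ be a power of $2$.
\begin{enumerate}
\item $Te_{k+mN}=z^{mN}Te_k+O(k+mN-2N/3)$.
\item If $Te_k=0$, then $Te_{k+4N}=z^NTe_{k+N}+O(k+5N/6)$.
\item If $Te_k=Te_{k+N}=0$, then $Te_{k+5N}+z^NTe_{k+4N}=z^NTe_{k+2N}+O(k+7N/6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the degree in $z$, as the negative of a valuation, to an algebraic closure of $\F_2(z)$. We may assume that $T$ is a polynomial in the two generators $T_\ell^2$ of $\m$. Then $T$ is a sum of embeddings $\iota$ of $\F_2(\Delta)$ or $\F_2(C)$ in this closure, obtained by successively choosing roots of modular equations. We claim that $U=\iota z+z$ and $E=U^4+zU$ satisfy
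\[
\deg U\le\tfrac13,\qquad \deg E\le\tfrac56 .
\]

For a single $T_\ell^2$, let $X=z$, $Y$, $Z$ be the successive roots of \eqref{modeq}. All have degree $1$. Put $U_1=X+Y$ and $U_2=Y+Z$. If $\ell=3$ or $7$, then $\deg U_1=\frac12$. Adding the two equations gives $U^4=YU$ or $U^8=YU+Y^2U^2$. So $\deg U\le\frac13$, and $E=U_1U$ or $E=U_1U+(YU)^{1/2}$, as required. If $\ell=5$, then $\deg U_i=\frac13$ and $(U_1^4+XU_1)^4=X^3Y$. Hence $E=U_1U_2+(X^3Y+Y^3Z)^{1/4}$, which has degree at most $\frac56$. Under composition, $(U',E')$ and $(U'',E'')$ yield $(U'+U'',\,E'+E''+U'U'')$. This proves the claim.

Now $Te_{k+mN}=\sum_\iota(z+U)^{mN}\iota(e_k)$, which gives (i). The hypotheses of (ii) and (iii) say that $\sum\iota(e_k)=0$ and, in (iii), also $\sum U^N\iota(e_k)=0$. The conclusions follow from $U^4=zU+E$ and $U^5=zU^2+EU$.
\end{proof}

\subsection{Duality}
For $g\in M_\rho$ of type $I$, define a linear form on $B$ by $\lambda_g(b)=a_1(bx^Ig)$. If $\ell$ has type $I$, then $a_\ell(g)=\lambda_g(\tau(\gamma_\ell))$, where $\gamma_\ell\in\Gamma$ lifts $\mathrm{Frob}_\ell$.

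\begin{prop}\label{dual}
\leavevmode
\begin{enumerate}
\item The map $g\mapsto\lambda_g$ is an isomorphism from $M_\rho$ to the continuous dual of $B$, and $h(g)<n$ if and only if $\m^ng=0$. The resulting identifications between the $M_\rho$ of a given level preserve degrees.
\item Let $g$ have leading term $e_{[a,b]}$. If $a\ge1$, then $P_1g$ and $P_3g$ have leading term $e_{[a-1,b]}$. If $b\ge1$, then $P_2g$ has leading term $e_{[a,b-1]}$.
\item The form $T_uf_r$ defining $\beta_L$ is identified with a unit multiple of $P^{L\setminus I}f_r$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $n$ has type $I$, then $T_n\in x^IB$, so the map is injective. By Lemma~\ref{height} it sends the forms of height less than $n$ into the dual of $B/\m^n$. Both spaces have dimension $n(n+1)/2$. For $i\in I$, the operator $T_{\ell_i}$ is, up to a unit, the identification of type $I$ with type $I\setminus\{i\}$. It is injective and does not raise degrees, so it preserves them. The same holds for units of $B$.

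(ii) By (i), the graded module attached to the height filtration is the graded dual of $\F_2[P_1,P_2]$. Let $V_b$ be the span in it of the $e_{[a',b']}$ with $b'\le b$. By Lemma~\ref{height}, $V_b$ is a submodule. Counting dimensions, its orthogonal is generated by one homogeneous polynomial $H_b$ of degree $b+1$. Put $H_{-1}=1$. The linear form $H_b/H_{b-1}$ maps $V_b$ into $V_{b-1}$.

By Lemma~\ref{theta} and (i), $P_2e_1=0$ for every $\rho$, and hence $P_1e_1=P_3e_1=e_0$. Lemma~\ref{rules}(i) with $k=1$ and $N=2$ shows that $e_{[0,b]}$ occurs in both $P_1e_{[1,b]}$ and $P_3e_{[1,b]}$. So the linear form is $P_2$, and $H_b=P_2^{b+1}$. Thus the basis $e_{[a,b]}$ is unitriangular, for our order, with respect to the basis dual to the monomials $P_1^aP_2^b$. This gives (ii).

(iii) We have $\lambda_{T_uf}=\tau(\gamma_u)P^{L\setminus I}\lambda_f$ for $u>1$. The form $e_0$ of the same type as $u$ is killed by $\m$ and has $a_u(e_0)=1$. So $\tau(\gamma_u)$ is a unit.
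\end{proof}

\section{Densities of mod-2 modular forms}\label{s:dens}

Let $\Phi$ be the group of matrices coming from elements of type $\emptyset$. In both levels it is topologically generated by $g_1^2,g_2^2,g_3^2$. Indeed, $c$ and $\sigma_i$ invert $g_i^2$, and $\sigma_1g_2^2\sigma_1=g_1^{-2}g_3^2$ and symmetrically. So these three elements generate a normal subgroup with elementary abelian quotient, and $g_3^2$ is the commutator of $g_1$ and $g_1^{-1}g_2$. By Chebotarev's theorem, for $g$ of type $L$,
\begin{equation}\label{cheb}
\beta(g)=\text{the mean of $(-1)^{\lambda_g(\tau(\gamma))}$ over the coset of $\Phi$ of type $L$}.
\end{equation}

\subsection{The image of Galois}
Put $\pi_i=y_ig_i=1+g_i^2$, $\varpi=y_1y_2\sigma_3=(\pi_1+P_1)\pi_2$ and $\omega=y_1y_2y_3c$. Then
\[
\pi_i^2=P_i(1+\pi_i),\qquad \pi_1+\pi_2+\pi_3=0,\qquad \pi_1\pi_2+\pi_2\pi_1=P_1\pi_2+P_2\pi_1=\omega .
\]
So the elements $\zeta=\zeta_0+\zeta_1\pi_1+\zeta_2\pi_2+\zeta_3\varpi$ with $\zeta_i\in B$ form a ring $\mathcal O\supset\Phi$, free of rank $4$ over $B$. As $c\pi_ic=\pi_i+P_i$, the ideal $\omega\mathcal O$ is two-sided, and the quotient by it is commutative. Let $\NN$ be the group of elements $1+\omega\zeta$ of determinant $1$. Since $\tr(\omega\zeta)=\Pi\zeta_3$ and $\det\omega=\Pi$, the condition on $\zeta$ is $\zeta_3=\det\zeta$, that is,
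\begin{equation}\label{param}
\zeta_3=\zeta_0^2+P_1\zeta_1^2+P_2\zeta_2^2+\zeta_0(P_1\zeta_1+P_2\zeta_2)+P_1P_2\zeta_3(\zeta_1+\zeta_2+\zeta_3).
\end{equation}
By Hensel's lemma, $\zeta_0,\zeta_1,\zeta_2\in B$ are arbitrary, and their classes modulo $\m^n$ determine that of $\zeta_3$. So Haar measure on $\NN$ makes $(\zeta_0,\zeta_1,\zeta_2)$ uniform on $B^3$.

\begin{lemma}
We have $\NN\subset\Phi$.
\end{lemma}

\begin{proof}
Filter $\mathcal O$ by giving $\pi_i$ weight $1$ and $P_i$ weight $2$. The graded ring is the polynomial ring $\F_2[\pi_1,\pi_2]$, with $P_i=\pi_i^2$ and $\omega=\pi_1\pi_2\pi_3$. By \eqref{param}, $\zeta_3\varpi$ never contributes to the initial form of $\zeta$. So for $\gamma\in\NN$ the initial form of $\gamma-1$ lies in the span of the elements $\omega b$, $\omega\pi_1b$, $\omega\pi_2b$ with $b\in\F_2[P_1,P_2]$.

The map $\zeta\mapsto g_1\zeta g_1^{-1}-\zeta$ raises weights. It induces the derivation $\partial_1$ with $\partial_1\pi_1=0$ and $\partial_1\pi_2=\pi_2\pi_3$. Define $\partial_2$ symmetrically. Then $\partial_i(\omega b)=\omega\pi_ib$ and $\partial_i(\omega\pi_ib)=\omega P_ib$. The commutator of $g_1^2$ and $g_2^2$ lies in $\Phi\cap\NN$ and has initial form $\omega$. Taking a commutator with $g_i$ applies $\partial_i$. Hence $\Phi\cap\NN$ realizes every initial form of $\NN$. Since it is closed, it equals $\NN$.
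\end{proof}

As $\Phi/\NN$ is abelian, a Haar-random $\phi\in\Phi$ is $g_1^{2m_1}g_2^{2m_2}g_3^{2m_3}$ times a Haar-random element of $\NN$, with $(m_1,m_2,m_3)$ uniform on $\Z_2^3$. In these coordinates $n_1(\phi)=2(m_2+m_3)$, and symmetrically. In particular, any two of the $n_i$ are independent. Expanding $\prod(1+\pi_i)^{m_i}$ up to weight $2$ gives
\begin{equation}\label{low}
\phi_3\equiv m_1m_2+m_1m_3+m_2m_3,\qquad(\pi_1\phi)_3\equiv m_2+m_3\pmod\m .
\end{equation}

\subsection{Equidistribution}

\begin{prop}\label{bias}
Let $g$ have type $L$, and suppose that $P^{L^c}g\ne0$. If $L\ne\emptyset$, then $\beta(g)=0$. If $L=\emptyset$, then $|\beta(g)|\le2^{-\max(1,\,h(\Pi g)/2)}$.
\end{prop}

\begin{proof}
For $\gamma$ of type $L$, the difference $\tau(\gamma(1+\omega\zeta))-\tau(\gamma)$ is $P^{L^c}$ times
\begin{equation}\label{lin}
\tau(\gamma c)\zeta_0+P^{L\cap\{1\}}\tau(\gamma cg_1)\zeta_1+P^{L\cap\{2\}}\tau(\gamma cg_2)\zeta_2+P^{L\cap\{1,2\}}\tau(\gamma c\sigma_3)\zeta_3 .
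\end{equation}
Suppose that $L\neq\emptyset$. By symmetry we may take $L=\{1\}$, $\{1,2\}$ or $\{1,2,3\}$. In the first two cases the coefficient of $\zeta_3$ lies in $\m$, and that of $\zeta_2$, respectively $\zeta_0$, is a unit. As a function of this variable, \eqref{lin} is bijective modulo every $\m^n$. So $\tau$ is uniform on cosets of $P^{L^c}B$, and \eqref{cheb} vanishes.

In the third case the four coefficients lie in $\m$, $P_1B^\times$, $P_2B^\times$ and $P_1P_2B$. The same reasoning, applied to the pair $(\zeta_1,\zeta_2)$, shows that \eqref{lin} is uniform on $\m$. Also $\tau(c\phi)=\phi_3$ is uniform modulo $\m$, by \eqref{low}. So $\phi_3$ is uniform on $B$, and again $\beta(g)=0$.

Now let $L=\emptyset$, $\mu=\lambda_{\Pi g}$ and $n=h(\Pi g)$. Replacing $\phi$ by $\phi(1+\omega\zeta)$ changes $\lambda_g(\tau(\phi))$ by $\mu((\zeta\phi)_3)$. Put $j=\lfloor n/2\rfloor+1$ and average over the subgroup where $\zeta\in\m^j\mathcal O$. There $\zeta_3\in\m^{2j}$ does not contribute, so the change is linear in $\zeta_0,\zeta_1,\zeta_2$. The average over $\zeta_0$ vanishes unless $h(\phi_3\Pi g)<j$. The module $B\Pi g$ has elements of every height up to $n$, and $\phi_3$ is uniform. So this event has probability at most $2^{-(n+1-j)}\le2^{-\lceil n/2\rceil}$.

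This settles $n\geq1$. If $n=0$, average instead over the subgroup where $\zeta_0\in\m$. There $\zeta_3\in\m$, and the average over $\zeta_1$ vanishes unless $(\pi_1\phi)_3\in\m$. By \eqref{low}, this has probability $\frac12$.
\end{proof}

\subsection{Forms of small height}

\begin{lemma}\label{small}
Let $g\neq0$ have type $L$.
\begin{enumerate}
\item Let $L=\{j\}$. Then $\beta(e_0)=-1$. If $h(P_ig)\in\{0,1,3\}$ for some $i\ne j$, then $\beta(g)=0$; this applies whenever $h(g)\in\{1,2,4\}$. If $h(g)=3$, then $\beta(g)\ge-\frac12$.
\item Let $|L|=2$. If $h(g)=0,1,2$, then respectively $\beta(g)=0$, $\beta(g)\ge-\frac12$, $\beta(g)\ge0$. Suppose that $a_u(g)=0$ for the least prime $u$ of type $L$. Then $\beta(g)\ge0$ if $h(g)=1$, and $\beta(g)\ge-\frac14$ if $h(g)=3$.
\item Let $L=\emptyset$. Then $\beta(g)>-1$ and $\beta(e_0)=1$. If $h(g)\le3$, then $\beta(g)\ge-\frac12$. If $g=g'+g''$ with $h(g')=1$ and $P_ig'=P_jg''=0$ for some $i\ne j$, then $\beta(g)=0$; this applies whenever $h(g)=1$.
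\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{bias} we may assume that $P^{L^c}g=0$. Since $B/P^{L^c}$ embeds in $\prod_{i\notin L}B/P_i$, we can write $\lambda_g=\sum_{i\notin L}\nu_i$, with $\nu_i$ a linear form on $B/P_i$. We evaluate \eqref{cheb} by means of \eqref{dih}.

(i) Let $L^c=\{i,i'\}$. Then $\beta(g)=b(\nu_i)b(\nu_{i'})$, where $b(\nu)$ is the mean of $(-1)^{\nu(S_n(y)/y)}$ over odd $n$. If $P_ig\neq0$, then $\nu_{i'}$ has height $h(P_ig)+1$. For $N$ a power of $2$ we have $S_{n+4N}(y)+S_n(y)=\xi^NS_{n+2N}(y)$. If $\nu$ has height $N$, the shift $n\mapsto n+4N$ therefore reverses every sign, and $b(\nu)=0$. If $\nu$ has height $3$, the shift by $8$ reverses half of the signs, because $\xi^2\nu$ has height $1$. Then $|b(\nu)|\le\frac12$. Finally, $P_i$ and $P_{i'}$ generate $\m$, so if $h(g)\geq1$ one of them lowers it by exactly $1$.

(ii) Here $\tau=S_n(\xi)/\xi$ with $n$ uniform on $\Z_2$. Modulo $\xi^4$ this takes the values $1,\,1+\xi^2,\,\xi,\,\xi^3,\,0$ with probabilities $\frac14,\frac14,\frac14,\frac18,\frac18$. The unit $\tau(\gamma_u)$ takes one of the first two values. All the claims follow.

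(iii) The integrand of \eqref{cheb} is $1$ near the identity, so $\beta(g)>-1$. We have $\tau=S_{n_i/2}(\xi)$ in $B/P_i$, and the triple $(n_i/2)$ is uniform among triples with even sum. Let $E_i$ and $O_i$ be the means of $(-1)^{\nu_i(S_n(\xi))}$ over even and odd $n$. Then
\[
4\beta(g)=E_1E_2E_3+E_1O_2O_3+O_1E_2O_3+O_1O_2E_3 .
\]
If $h(g)\le3$, the $\nu_i$ have height at most $3$, so $E_i\in\{0,1\}$ and $O_i\in\{0,\pm1\}$. The last three terms have nonnegative product, so at most two of them are negative. For the last claim, $\lambda_{g'}(\tau)$ is the parity of $n_i/2$, which is uniform and independent of $n_j$.
\end{proof}

\section{Proof of the classification}\label{s:class}

We prove Theorem~\ref{D} together with the estimate
\begin{equation}\label{growth}
h(\Pi e_k)\ge\sqrt{k/12}-3\qquad\text{for $k>80$ and $\rho+24k\notin\TT$}.
\end{equation}

\begin{lemma}\label{gaps}
No form killed by $P_2$ has degree in an open interval $\bigl((4^j-1)/3,\,4^j\bigr)$.
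\end{lemma}

\begin{proof}
The kernel of $P_2$ is dual to $\F_2[[P_1]]$, so its finite submodules are the steps of its height filtration. The steps of the degree filtration are also submodules. Hence the degree of an element of this kernel is a strictly increasing function of its height. By Proposition~\ref{dual}(i), this function depends only on the level. By Lemma~\ref{theta}, it sends $2^j-1$ to $(4^j-1)/3$ and $2^j$ to $4^j$.
\end{proof}

\subsection{Three rays}
If $k=[a,b]$ with $a\ge2$ and $b\ge1$, then $h(\Pi e_k)=h(k)-3$ by Proposition~\ref{dual}(ii). In particular $\Pi e_k\neq0$, and \eqref{growth} holds. The remaining $k$ lie on three rays, and to each ray we attach an operator $T$:
\begin{itemize}
\item the \emph{horizontal} ray $k=[a,0]$, with root $0$, digits $1,4,16,\dots$, and $T=P_2$;
\item the \emph{vertical} rays $k=[0,b]$ and $k=[1,b]$, with roots $0$ and $1$, digits $2,8,32,\dots$, and $T=P_1P_3$.
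\end{itemize}
Each $k$ on a ray is the root plus a sum of distinct digits. Its \emph{truncations} are obtained by deleting the top digits. Call $k$ a \emph{node} if $Te_k=0$. The indices $0,1,2$ are always nodes. If $k_0$ is on a ray and $N>k_0$ is a digit, then $k_0<2N/3$. Lemma~\ref{rules}(i) therefore gives
\begin{equation}\label{trunc}
\deg Te_k=\deg Te_{k_1}+k-k_1\qquad\text{if $k_1$ is a truncation of $k$ and is not a node}.
\end{equation}
In particular, every truncation of a node is a node.

An \emph{exit} is a non-node $k_0+N$, where $k_0$ is a node and $N>k_0$ is a digit. Call it \emph{stable} if $\deg Te_{k_0+N}>k_0-N/6$. In that case Lemma~\ref{rules}(ii) shows that $k_0+4N$ is again a stable exit, with
\begin{equation}\label{shift}
\deg Te_{k_0+4N}=N+\deg Te_{k_0+N}.
\end{equation}
So from each node it suffices to try the digits in increasing order until a stable exit appears.

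Tables \ref{t1} and \ref{t2} give $\deg Te_k$, calculated from \eqref{explicit} as explained in the Appendix. A dot marks a node. When the degree is $4$, a star means that $e_3$ also occurs in $Te_k$, and no star means that it does not. Blank entries are not needed.

\begin{table}[ht]
\[
\begin{array}{l|cccccccc}
\rho\ \backslash\ k&4&5&16&17&20&21&64&80\\\hline
1,3&\bullet&1&\bullet&&&&\bullet&\\
9,11&0&\bullet&4&3&&\bullet&&\\
5,13,15&\bullet&1&1&&6&&&\\
17&\bullet&1&\bullet&&6&&4&26\\
7,21,23&0&0&4&4^*&&&&\\
19&0&\bullet&4&3&&5&&
\end{array}
\]
\caption{The horizontal ray.}\label{t1}
\[
\begin{array}{l|cccccccc}
\rho\ \backslash\ k&3&8&9&10&32&34&40&42\\\hline
1,3&0&\bullet&2&2&\bullet&&&\\
17,19&0&0&2&\bullet&&&&\bullet\\
5,11&0&\bullet&2&2&2&&12&\\
7,9&0&\bullet&2&2&1&&12&\\
13,15,23&0&0&2&0&&8&&\\
21&0&0&2&\bullet&&6&&11
\end{array}
\]
\caption{The vertical rays.}\label{t2}
\end{table}

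In the last four rows of each table, every node reaches a stable exit within the table. The first two rows contain the infinite sequences of nodes from Lemma~\ref{theta}. These are handled by Lemma~\ref{rules}(iii), as follows. Let $N\ge4$ be a digit.

\emph{Case $\rho=1,3$.} The indices $0$, $N$, $4N$ are nodes, so $Te_{5N}=z^NTe_{2N}+O(7N/6)$. The leading term of $Te_{2N}$ has index $(2N-2)/3$ on the horizontal ray and $(2N-4)/3$ on the vertical ray. Both exceed $N/6$. Also $\deg Te_{2N}\le2N/3$ by Lemma~\ref{rules}(i). So $5N$ is a stable exit from the node $N$, and $N<\deg Te_{5N}<2N$.

\emph{Case $\rho=9,11$ (horizontal) or $\rho=17,19$ (vertical).} Let $k_0=\lfloor N/3\rfloor$. Then $k_0$, $k_0+N$, $k_0+5N$ are nodes, so $Te_{k_0+4N}=Te_{k_0+2N}+O(k_0+N/6)$. The leading term of $Te_{k_0+2N}$ has index $N-1$ on the horizontal ray and $N-2$ on the vertical ray. Both exceed $k_0+N/6$, and the degree is less than $N$ by Lemma~\ref{rules}(i). So $k_0+4N$ is a stable exit from $k_0$.

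Consequently the only nodes are $0,1,2$, those marked in the tables, and those from Lemma~\ref{theta}. At all of these, $\Pi e_k=0$.

\subsection{The non-nodes}
Let $k$ be a non-node on a ray, $g=Te_k$ and $d=\deg g$. By \eqref{trunc}, \eqref{shift} and the two cases above, one of the following holds:
\begin{enumerate}
\item[(a)] $d$ is listed in the tables;
\item[(b)] $k=\lfloor N/3\rfloor+4N$ for a digit $N\ge8$, and $d=N-1$ or, on a vertical ray, possibly $d=N-2$;
\item[(c)] $N\le d<2N$ and $k\le5N$ for some digit $N$.
\end{enumerate}
On the horizontal ray we may assume in (c) that $d>N$ or $k<2N$. Indeed, the only stable exit of degree $0$ there is $k=4$, and it leads to $k=16$, which is in the table. If $k>80$, then $d\ge k/6$ in all cases.

\emph{Vertical rays.} If $d\le1$, then $P_2g=0$. This happens only at the entries $0$ and $1$ of Table~\ref{t2}. Otherwise $d$ lies in one of the intervals of Lemma~\ref{gaps}, so $\Pi e_k=P_2g\ne0$. By duality there is a form $g'$ of height $h(P_2g)+1$ with $P_2g'=P_2g$. Lemma~\ref{gaps}, applied to $g+g'$, gives $\deg g'\ge d$. Hence $h(P_2g)+1\ge\sqrt{d/2}$, which gives \eqref{growth}.

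\emph{Horizontal ray.} Degrees $d\le4$ occur only in Table~\ref{t1}. The operator $P_1P_3$ kills $e_0,e_1,e_2$ and sends both $e_3$ and $e_4$ to $e_0$. So for $d\le 4$ we have $\Pi e_k=0$ exactly at the entries $0$, $1$ and $4^*$.

Now let $d\ge5$, and let $e_{[a',b']}$ be the leading term of $g$. We claim that $a'\ge2$. There is a digit $N=4^i$ with $d<2N$ for which either $h(d)>2^i$, or $d=N$ and $k<2N$. Since $[a',b']\le d<2N$, we have $b'<2^i$. Suppose that $a'\le1$. Then $h(d)\le a'+b'\le2^i$. So we are in the second alternative, and $(a',b')=(1,2^i-1)$. But then $h'(g)\ge2^{i+1}-1\ge h'(k)$, contrary to Lemma~\ref{height}.

Thus $a'\ge2$, and Proposition~\ref{dual}(ii) gives $\Pi e_k\neq0$ and $h(\Pi e_k)=h(g)-2\ge\sqrt{d/2}-2$. This completes the proof of \eqref{growth}.

Outside $\TT$, we have found that $\Pi e_k=0$ exactly in the following cases: $k\le5$ or $k=8$, for all $\rho$; $k=10$ for $\rho=13,15,21,23$; $k=16$ for $\rho=5,13,15,17$; $k=17$ for $\rho=7,21,23$; and $k=32$ for $\rho=7,9$. This is Theorem~\ref{D}. \qed

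\section{Proofs of the main theorems}\label{s:proofs}

Let $f=f_r$ have type $I$. Propositions \ref{dual}(iii) and \ref{bias} show that, for $L\ne\emptyset$,
\begin{equation}\label{crit}
\beta_L=0\quad\text{unless}\quad P^{(I\cap L)^c}f=0 .
\end{equation}

\subsection{Proof of Theorem \ref{B}}
For $r>777$ outside $\TT$ we have $\Pi f\ne0$, so $\beta_L=0$ for all $L\ne\emptyset$. Proposition~\ref{bias} and \eqref{growth} give $\beta_\emptyset=O(2^{-\sqrt r/34})$, since $2\sqrt{288}<34$. Now apply \eqref{Dsum}. The congruence conditions in the theorem say that $L=\emptyset$ does not occur in the sum. \qed

\subsection{Proof of Theorem \ref{C}}
Put $j=\lfloor(e-3)/2\rfloor\ge1$, so that $\delta=2^{-j-4}$. We first show that the primes with $a_\ell(f)=1$ have density $\delta$. The ambiguous form $\alpha a^2+\alpha'2^eb^2$ represents a set of primes of density $1/(2H)$, each uniquely up to signs, where $H$ is the class number of its discriminant \cite[Theorem 9.12]{Cox}. Replacing $e$ by $e+2$ doubles $H$, so the primes with $b$ odd have density $1/(4H)$. If $\alpha\alpha'=3$, then $H=2^{j+2}$ and the conditions at $3$ are automatic. If $\alpha\alpha'=1$, then $H=2^{j+1}$ and the conditions at $3$ amount to $\ell\equiv2\pmod3$. This halves the density, because the ring class fields are unramified at $3$. In both cases we obtain $\delta$.

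Let $P_i$ kill $f$, as in Lemma~\ref{theta}, and put $F(\gamma)=a_1(t(\gamma)f)$. We have $i\notin I$, $|I|\in\{0,2\}$ and $h(f)=2^j-|I|/2$. By \eqref{dih}, $F=1$ on the set $\Omega$ of elements of type $I$ with $n_i\equiv2^{j+1}\pmod{2^{j+2}}$. This set has measure $\delta$, so $F$ is its indicator function.

If the type of $u$ contains $i$, then $T_uf=0$. For the other three $u>1$ we have
\[
a_\ell(T_uf)=F(\gamma_\ell\gamma_u)+F(\gamma_\ell\gamma_u^{-1}).
\]
As $\tau(\gamma_u)$ is a unit, $4\nmid n_i(\gamma_u)$. So the two translates of $\Omega$ are disjoint, and $u$ contributes $2\delta$ to \eqref{Dsum}. Finally $i=2,1,3$ in the three cases of the theorem, respectively, and counting the relevant $u$ gives the stated values. \qed

\subsection{Proof of Theorem \ref{A}}
Let $\Sigma^-$ be the sum of the negative $\beta_L$ with $L\ne\emptyset$. Note that $\beta_{123}\in\{0,1\}$ always.

\begin{prop}\label{neg}
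Suppose that $h(f)\ge2$ and $r\notin\TT$. In level $9$ we have $\Sigma^-\ge-1$ and $\beta_3\ge0$. In level $1$ we have $\Sigma^-=0$ unless $r=105$, in which case $(\beta_\emptyset,\beta_1,\beta_2,\beta_{12})=(0,0,-1,0)$.
\end{prop}

\begin{proof}
By \eqref{crit} we may assume that $\Pi f=0$. We use Lemma~\ref{small} and Proposition~\ref{dual} throughout.

\emph{Height $2$.} Here $k=3,4,8$. A bias $\beta_j$ is negative only if $j\notin I$ and $P_jf=e_0$. For $k=3$ this is excluded by Proposition~\ref{dual}(ii). For $k=4$ it forces $j=2$, and then $r=103,105,107$ by Table~\ref{t1}. For $k=8$ it forces $j\ne2$ and $P_1P_3f=0$. By Table~\ref{t2} this leaves $(r,j)=(197,1)$ and $(199,3)$. These are excluded by $T_7C^{197}=C^{59}+C^{35}$ and $T_5C^{199}=C^{59}$.

A bias with $|L|=2$ is negative only if $P^{L\setminus I}f$ has height $1$. This requires $|L\setminus I|=1$. So there are at most two such biases, each at least $-\frac12$. For $r=105,107$ there are none. For $r=103$ the only candidate is $L=\{1,3\}$, and $a_{11}(T_5f)=0$ excludes it. This settles level $9$.

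In level $1$, a negative $\beta_{12}$ requires $a_{7u}(f)=1$, where $u=5$ if $I=\{1\}$ and $u=3$ if $I=\{2\}$. Apart from $r=105$ this leaves $r=81$. There $P_2f$ has leading term $e_1$, so it is not killed by $P_3$, and $\beta_{12}=0$. For $r=105$ we have $T_3f=\Delta^{17}+\Delta^{33}$. The two terms are killed by $P_1$ and $P_2$ respectively, so $\beta_\emptyset=0$. The other three biases come from forms of heights $2,0,0$.

\emph{Height at least $3$.} Put $h_i=h(P^{\{i\}^c}f)$. The tables and the Appendix give the following values.
\[
\begin{array}{l|l||l|l}
r&(h_1,h_2,h_3)&r&(h_1,h_2,h_3)\\\hline
121,123,125,133,135,137&(0,1,0)&253&(1,0,-\infty)\\
389,397,399&(0,2,0)&261&(1,-\infty,0)\\
415,429,431&(1,3,1)&263&(-\infty,0,1)\\
255&(0,0,1)&127,139,141,143&(-\infty,1,-\infty)\\
775&(2,1,1)&401&(-\infty,2,-\infty)\\
777&(1,1,2)&&
\end{array}
\]
On the left, and for $r=253$, \eqref{crit} leaves only the types disjoint from $I$. For each $j$, some $P_iP_jf$ with $i\ne j$ has height $0$ or $1$, so $\beta_j=0$. The form of type $\{i\}^c$ has height $h_i$, and it matters only if $I\subset\{i\}$. So a negative bias can occur only for $r=121,133,415$, once in each case, and it is at least $-\frac12$.

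For $r=261$, \eqref{crit} leaves only $L=\{2\}$, and $h(P_1f)=1$ gives $\beta_2=0$. For $r=263$ it leaves only $L=\{1\}$, and $h(P_3f)=1$ gives $\beta_1=0$.

For $r=127,141,143$ we have $P_2f=e_0$. If $r=127$, then $\beta_1=0$ and $\beta_2=-1$. The forms of types $\{3\}$ and $\{1,3\}$ have height $2$, and the remaining ones have height at most $0$. So $\Sigma^-=-1$. If $r=141$ or $143$, then \eqref{crit} leaves only $L=\{1\}$ and, in level $9$, $L=\{3\}$. These biases vanish because $h(P_2f)=0$.

For $r=139,401$, \eqref{crit} leaves $L=\{1\},\{3\},\{1,3\}$. If $r=139$, the heights are $3,2,2$, so $\Sigma^-\ge-\frac12$. If $r=401$, they are $3,4,3$, and $a_{11}(T_{19}f)=a_{209}(f)=0$. So $\Sigma^-\ge-\frac34$. In every case $\beta_3\ge0$.
\end{proof}

Let $\Sigma_v$ be the sum of the $\beta_L$ occurring in \eqref{Dsum} for $D(2^vr)$. We have $D(4n)\le\frac14$ for all $n$, $D(8r)\le\frac18$ in level $9$, and $D(8r)=D(4r)$ in level $1$. Given the values at multiples of $16$ recalled in the introduction, it suffices to prove
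\begin{equation}\label{goal}
\Sigma_0>-2,\ \ \Sigma_1>-2,\ \ \Sigma_2\ge-1\ \text{ in level }9;\qquad
\Sigma_0>-1,\ \ \Sigma_1>-1,\ \ \Sigma_2\ge-\tfrac12\ \text{ in level }1,
\end{equation}
apart from the exceptions in the theorem, and to evaluate those.

\emph{Case $h(f)\ge2$.} If $r\in\TT$, the bounds hold strictly by Theorem~\ref{C} and \cite[Theorem D]{CMM}. Otherwise the claims for $\Sigma_0$ and $\Sigma_1$ follow from Proposition~\ref{neg} and $\beta_\emptyset>-1$, except that $\Sigma_0=-1$ for $r=105$. In level $9$, $\Sigma_2$ either omits $\beta_\emptyset$ or equals $\beta_\emptyset+\beta_3$, so $\Sigma_2\geq-1$. In level $1$, $\Sigma_2=\beta_I$ is nonnegative unless $I=\emptyset$. In that case $\Pi f\ne0$ or $h(f)\le3$, by Theorem~\ref{D}. So $\beta_\emptyset\ge-\frac12$.

\emph{Case $h(f)=1$.} Exactly one $P_i$ kills $f$, and $\beta_\emptyset=0$. The negative biases are $\beta_j=-1$ for $j\notin I\cup\{i\}$, and possibly $\beta_{\{i\}^c}\ge-\frac12$ if $\{i\}^c\subset I$. The two kinds exclude each other. If $\beta_j=\beta_{j'}=-1$ with $j\ne j'$, then $\beta_{jj'}=1$, and every $\Sigma_v$ containing the first two contains the third. So all $\Sigma_v\ge-1$, which settles level $9$.

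In level $1$, \eqref{explicit} shows that a bias $-1$ occurs exactly for $r=27,39,63$, with $j=1$, and for $r=51,57$, with $j=2$. For $r=27,51$ two other biases equal $1$. For $r=39,57,63$ the other biases vanish. Thus $\Sigma_0=-1$ exactly for $r=39,57,63$, and $\Sigma_1=-1$ exactly for $r=27$. Always $\Sigma_2\ge-\frac12$.

\emph{Case $h(f)=0$.} Here $\beta_L=1$ if $L=\emptyset$ or $L\not\subset I$, $\beta_j=-1$ for $j\in I$, and $\beta_L=0$ otherwise. So $\Sigma_0=9-2^{|I|}-|I|$ in level $9$ and $\Sigma_0=5-2^{|I|}-|I|$ in level $1$. These reach $-2$ and $-1$ exactly for $r=23$ and $r=21$. In level $9$ we have $\Sigma_1,\Sigma_2\ge-1$, and $\Sigma_2=-1$ for $r=11$. In level $1$ we have $\Sigma_1\ge0$, except that $\Sigma_1=-1$ for $r=21$. Finally $\Sigma_2\ge0$ in level $1$ unless $r=9,15$, which give the exceptions $n=9,18,15,30$ in (iii).

This proves \eqref{goal} with the stated exceptions, and hence the theorem. \qed

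\section*{Appendix: The calculation of the tables}

Units of $B$ change neither degrees nor leading terms, and neither does $T_{\ell_i}$ on a type containing $i$. In level $9$ we may therefore replace $P_1,P_2,P_3$ by $T_7^2,T_{13}^2,T_5^2$. In level $1$ we replace $P_1,P_2$ by $T_3^2,T_5^2$. By \eqref{dih}, both of these are $\xi+O(\xi^3)$ modulo $P_3$. So $P_3$ is a unit times $R+O(T_3^6)$, where $R=T_3^2+T_5^2$. The correction changes $P_1P_3e_k$ by a form of height at most $h(k)-4$, which affects no entry of Table~\ref{t2}.

Every entry is thus obtained by applying \eqref{explicit} a few times. The entries for $k=20,40,80$ also follow from Lemma~\ref{rules}(iii), applied at the node $0$ with $N=4,8,16$. We list the intermediate results for the larger remaining cases, including those used in Proposition~\ref{neg}. Here $\langle a,b,\dots\rangle$ stands for $e_a+e_b+\cdots$ in the target space.
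\[
\begin{array}{r|l}
\rho&\\\hline
5&T_{13}e_{16}=\langle1\rangle,\quad T_5^2e_{32}=\langle3,2\rangle\\
7&T_{13}e_{17}=\langle4,3,2,1\rangle,\quad T_7^2e_8=\langle0\rangle,\quad T_7^2e_{32}=\langle8,3,2,1\rangle\\
9&Re_8=\langle0\rangle,\quad Re_{32}=\langle8,3,2,1\rangle\\
11&T_5e_{32}=\langle32,10,8\rangle\\
13&T_{13}^2e_{16}=\langle1,0\rangle,\quad T_7e_{10}=\langle1\rangle,\quad T_7e_{34}=\langle9,7,5\rangle\\
15&T_5^2e_{16}=\langle1\rangle,\quad Re_{10}=\langle2,0\rangle,\quad Re_{34}=\langle10,8,7,6,5,2,1\rangle\\
17&T_{13}e_{16}=\langle16,4,3,2\rangle,\quad T_{13}e_{64}=\langle64,20,19,18,16,8,7,6\rangle,\quad T_{13}^2e_{64}=\langle4\rangle\\
19&T_{13}^2e_{17}=\langle3,1\rangle,\quad T_{13}e_{21}=\langle21,18,17,10,7,5,2\rangle,\quad T_{13}^2e_{21}=\langle5\rangle\\
21&T_5^2e_{17}=\langle4,3,0\rangle,\quad T_3^2e_{10}=\langle2,1\rangle,\quad T_3^2e_{34}=\langle10,9,7,4,3\rangle,\\
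&T_3^2e_{42}=\langle34,33,18,17,13,12,7,4\rangle,\quad RT_3^2e_{42}=\langle11,10,8,6,4,1\rangle\\
23&T_{13}e_{17}=\langle17,16,5,1\rangle,\quad T_5^2e_{10}=\langle1\rangle,\quad T_5^2e_{34}=\langle9,7\rangle
\end{array}
\]

\end{document}
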